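# Fixed-radius averages and compact Toeplitz operators on domains of finite type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma and Zhang proved that, on a strongly pseudoconvex domain, a Toeplitz operator with bounded symbol is compact exactly when the averages of the symbol over Bergman balls of one fixed radius vanish at the boundary. They left open the case of smooth weakly pseudoconvex domains. We prove the criterion, for every radius, on pseudoconvex domains of finite type in $\mathbb C^2$ and on convex domains of finite type in $\mathbb C^n$. We show that it fails, for every radius, on smooth convex domains of infinite type in $\mathbb C^2$ and on bounded symmetric domains of higher rank.

## 1. Introduction

Let $\Omega\subset\mathbb C^n$ be a bounded domain with Bergman space $A^2(\Omega)$, Bergman kernel $K_\Omega$ and normalized kernels $k_z$. We normalize the Bergman metric as the Levi form of $(n+1)^{-1}\log K_\Omega(z,z)$. Write $d$ for its distance, $B(z,R)$ for its balls, and $dV$ for Euclidean volume. For $f\in L^\infty(\Omega)$, let $T_f$ be the Toeplitz operator and put
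$$\tilde f(z)=\langle T_fk_z,k_z\rangle,\qquad \mathcal A_Rf(z)=\frac1{V(B(z,R))}\int_{B(z,R)}f\,dV .$$
For a fixed $R>0$, consider the conditions

- (i) $T_f$ is compact;
- (ii) $\tilde f(z)\to0$ as $z\to\partial\Omega$;
- (iii) $\mathcal A_Rf(z)\to0$ as $z\to\partial\Omega$.

### Previous results

The equivalence of (i) and (ii) is due to Axler–Zheng [AZ] on the disc, Engliš [En] on bounded symmetric domains, and Wang–Xia [WX] on smooth strongly pseudoconvex domains. On other weakly pseudoconvex domains there are compactness criteria for symbols continuous up to the boundary [CS], for Thullen domains [HW], and for positive symbols [COT].

Zhu conjectured that (i) and (iii) are equivalent on the ball (see [CHZ, MZ]). Cao–He–Zhang [CHZ] proved this on the disc. The strongest results known to us are those of Ma–Zhang [MZ]:

- Conditions (i)–(iii) are equivalent on strongly pseudoconvex domains with $C^2$ boundary.
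- On the polydisc $\mathbb D^n$, $n\ge2$, condition (iii) does not imply (i) when $R$ is sufficiently small.

They explicitly leave open the case of smooth weakly pseudoconvex domains.

### New results

**Theorem A.** Let $n\ge2$, and let $\Omega\Subset\mathbb C^n$ be

1. a smooth convex domain of finite type, or
2. a smooth pseudoconvex domain of finite type in $\mathbb C^2$, or
3. a strongly pseudoconvex domain with $C^2$ boundary.

Then (i), (ii) and (iii) are equivalent for every complex-valued $f\in L^\infty(\Omega)$ and every $R>0$.

Cases 1 and 2 are new. Case 3 is the theorem of [MZ].

**Theorem B.** Let $\Omega$ be

1. a bounded symmetric domain of rank at least two, in its Harish-Chandra realization, or
2. a smooth bounded convex domain in $\mathbb C^2$ that is not of finite type, or
3. the smooth convex domain $\{(z,w)\in\mathbb C^{n-1}\times\mathbb C:|w-i|^2+\chi(|z|^2)<1\}$, where $n\ge2$ and $\chi\ge0$ is smooth, convex and zero exactly on $(-\infty,1]$.

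Then for **every** $R>0$ there is a bounded real $f\in C^\infty(\Omega)$ that satisfies (iii) but neither (i) nor (ii).

Together with the disc case, this gives two classifications.

**Corollary.** Fix any $R>0$. A smooth bounded convex domain in $\mathbb C^2$ satisfies the criterion (i)⇔(iii) if and only if it has finite type. A bounded symmetric domain in its Harish-Chandra realization satisfies it if and only if it is a ball.

We do not settle the criterion for general nonconvex domains of finite type in dimension at least three.

The main step is a uniqueness theorem on the domains
$$M_P=\{(z,w)\in\mathbb C^{n-1}\times\mathbb C:\operatorname{Im}w>P(z)\},\qquad n\ge 2 .$$

**Theorem C.** Let $P$ be a plurisubharmonic polynomial that is strictly plurisubharmonic at some point. Suppose that the Bergman metric of $M_P$ exists and is complete. Fix $R>0$. If $F\in L^\infty(M_P)$ and $\int_{B(x,R)}F\,dV=0$ for all $x\in M_P$, then $F=0$.

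For $P=|z|^2$ this follows from [MZ], whose proof uses the Darboux identity on complex hyperbolic space. No such identity is available for general $P$. We instead solve the adjoint equation near one boundary point in spaces of partly analytic functions. This shows that $F$ vanishes near that point, and we then propagate the vanishing.

The use of boundary profiles, the transplantation of null functions and the Neumann argument in Lemma 3 come from [MZ]. Our duality argument is modelled on the Holmgren theorem of Baouendi–Goulaouic [BG]. Lemma 4 uses a form of the Kuranishi trick (see [Sj]). The propagation step follows Quinto [Qu], but needs no bound on $R$.

## 2. Models and profiles

In this section $\Omega$ is bounded and Bergman complete. The domains in Theorems A and B have this property, by [Oh] or by homogeneity.

A *model* along a sequence $a_j\to\partial\Omega$ is a Bergman complete domain $M\subset\mathbb C^n$, together with biholomorphisms $G_j:\Omega_j\to\Omega$, such that:

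- **(M1)** every compact subset of $M$ lies in $\Omega_j$ for large $j$, and $K_{\Omega_j}\to K_M$ locally uniformly on $M\times M$;
- **(M2)** $G_j^{-1}(a_j)\to o\in M$, and $\det G_j'/\det G_j'(o)\to1$ locally uniformly;
- **(M3)** finitely many bounded holomorphic functions on $M$ separate the points of an open subset of full measure.

After passing to a subsequence, $f\circ G_j$ converges weak-$*$ on compact sets to some $F\in L^\infty(M)$. We call $F$ a *profile* of $f$.

**Proposition 1.**

(a) If (i) or (ii) holds, every profile is zero.

(b) If (iii) holds, every profile satisfies $\mathcal A_RF=0$.

(c) If every sequence tending to $\partial\Omega$ has a subsequence with a model on which the profile of $f$ is zero, then (i)–(iii) hold.

(d) If some model carries a bounded, smooth, real $F\ne0$ with $\mathcal A_RF=0$, then some bounded, smooth, real $f$ satisfies (iii) but neither (i) nor (ii).

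*Proof.* By (M1), the Bergman metrics converge locally uniformly. Closed balls in $M$ are compact, so for large $j$ any path from $b$ that leaves $B_M(b,r+1)$ has $\Omega_j$-length greater than $r$. Hence the distances converge locally uniformly, and balls of bounded radius with centres in a compact set stay in a compact subset of $M$. Completeness of $\Omega$ shows that $G_j(E)$ tends to $\partial\Omega$ for each compact $E\subset M$.

Let $b_j\to b\in M$. Metric spheres have measure zero, since they lie in exponential images of spheres. So the indicators of $B_{\Omega_j}(b_j,R)$ converge in $L^1$. The normalized kernels at $b_j$, extended by zero, converge in $L^2(\mathbb C^n)$, because they converge locally uniformly on $M$ to a function of the same norm. Using (M2) for the averages, we obtain
$$\tilde f(G_jb_j)\to\tilde F(b),\qquad \mathcal A_Rf(G_jb_j)\to\mathcal A_RF(b),\qquad k_{G_jb_j}\rightharpoonup0. \tag{1}$$
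This proves (b), and it proves (ii) and (iii) in (c).

(a) By (1), $\tilde F=0$, so $T_F=0$ on $A^2(M)$ by polarization. Fix $0\ne h\in A^2(M)$, and let $\Phi$ be the bounded map given by (M3). The finite measure $F|h|^2dV$ annihilates all polynomials in $\Phi$ and $\bar\Phi$. Its push-forward under $\Phi$ is therefore zero, by Stone–Weierstrass. Since $\Phi$ is injective off a null set, $F=0$.

(c) It remains to prove (i). Put
$$d\lambda=K_\Omega(z,z)\,dV,\qquad N(w)=\int(1-d(z,w))_+\,d\lambda(z),\qquad \eta_z(w)=\frac{(1-d(z,w))_+}{N(w)}.$$
These objects are biholomorphically invariant, and $\int\eta_z\,d\lambda(z)=1$. Passing to models shows that $C_0=\sup_w\lambda(B(w,2))$ is finite. Let $e(z)$ be the least constant such that
$$\Big|\int f\eta_z\,h\bar k\,dV\Big|\le e(z)\|h\|_{L^2(B(z,2))}\|k\|_{L^2(B(z,2))}\qquad(h,k\in A^2(\Omega)).$$

We claim that $e(z)\to0$ at the boundary. Otherwise, take offending points and normalized functions $h_j,k_j$, and transfer them unitarily to a model with zero profile. By Montel's theorem they converge uniformly on $B_M(o,3/2)$ along a subsequence. The transferred weights are supported there and also converge uniformly. The integrals then tend to zero, a contradiction.

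For compact $E\subset\Omega$, put $f_E=f\int_E\eta_z\,d\lambda(z)$. This symbol has compact support, so $T_{f_E}$ is compact. Cauchy–Schwarz gives $\|T_f-T_{f_E}\|\le C_0\sup_{z\notin E}e(z)$, which proves (i).

(d) Choose smooth cutoffs $0\le\chi_l\le1$ on $M$, equal to $1$ on $B(o,l)$, supported in $B(o,2l)$, with $|d\chi_l|\le2/l$. Then $|\mathcal A_R(\chi_lF)|\le2R\|F\|_\infty/l$. Put $f_l=(\chi_lF)\circ G_{j_l}^{-1}$, extended by zero.

If $j_l$ increases fast enough, the convergence of balls gives $\sup_\Omega|\mathcal A_Rf_l|\le C/l$. We may also arrange that the sets $G_{j_l}(B(o,2l))$ tend to the boundary and are more than $2R$ apart. Then $f=\sum f_l$ satisfies (iii) and has profile $F$. Apply (a). ∎

## 3. Proof of Theorem C

Write $M=M_P$ and $\rho=\operatorname{Im}w-P(z)$. After a polynomial automorphism with constant Jacobian, we may assume $P=|z|^2+O(|z|^3)$. A dot denotes the complex bilinear product.

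### 3.1. The Bergman kernel

Let $\mathcal F_\tau$ be the space of entire functions in $L^2(\mathbb C^{n-1},e^{-2\tau P})$, and let $K_\tau$ be its reproducing kernel. Let $\Psi$ be the holomorphic polynomial with $\Psi(z,\bar z)=P(z)$. The Paley–Wiener theorem in $w$ gives the standard formula (see [Ha])
$$K_M((z,w),(z,w))=\frac1\pi\int_0^\infty\tau K_\tau(z,z)e^{-2\tau P(z)}e^{-2\tau\rho}\,d\tau. \tag{2}$$
The next lemma does not use completeness.

**Lemma 2.** There is a nonvanishing holomorphic function $a_0$ such that, as $\tau\to\infty$,
$$e^{-2\tau\Psi(z,\bar z')}K_\tau(z,z')=\tau^{n-1}\big(a_0(z,\bar z')+O(1/\tau)\big), \tag{3}$$
uniformly for $z,z'$ in a fixed neighbourhood of $0$. The function (2) extends holomorphically to small independent complex values of $z,\bar z,\rho$ with $|\arg\rho|<\pi/4$. There it equals $c\,a_0\rho^{-n-1}(1+O(\rho))$, with $c>0$.

*Proof.* We use [DHS, Theorem 1.1]. It gives small neighbourhoods $U\Subset W$ of $0$ and a holomorphic amplitude $a=a_0+O(1/\tau)$, with $a_0\neq0$, having the following property. Put
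$$\phi_z(y)=\tau^{n-1}\,\overline{e^{2\tau\Psi(z,\bar y)}a(z,\bar y;1/\tau)}.$$
For holomorphic $u$, the function $z\mapsto u(z)-\langle u,1_W\phi_z\rangle$ has weighted $L^2(U)$ norm at most $Ce^{-c\tau}$ times the weighted $L^2(W)$ norm of $u$.

The mean value inequality makes this bound pointwise for $z$ near $0$. Here and below, shrinking the neighbourhood and decreasing $c$ absorbs powers of $\tau$ and the factors $e^{\tau|P|}$, $e^{2\tau|\Psi|}$.

Strict plurisubharmonicity gives
$$|\phi_z(y)|e^{-\tau P(y)}\le C\tau^{n-1}e^{\tau P(z)-c\tau|z-y|^2}\qquad (y\in W).$$
Take $\chi\in C_c^\infty(W)$ equal to $1$ near $0$. For small $z$, both $(1_W-\chi)\phi_z$ and $\bar\partial(\chi\phi_z)$ have weighted norm $O(e^{-c\tau})$. The latter is supported where $P$ is uniformly strictly plurisubharmonic. Hörmander's estimate therefore places $1_W\phi_z$ within $O(e^{-c\tau})$ of $\mathcal F_\tau$.

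Together with the approximate reproducing property, this gives $\|K_\tau(\cdot,z)-1_W\phi_z\|=O(e^{-c\tau})$. The mean value inequality yields (3).

Now polarize (2). The integral over a bounded range of $\tau$ is bounded, by Cauchy–Schwarz and local boundedness of $K_M$. On the remaining range, integrate (3). ∎

### 3.2. Coordinates

Put $m=2n-1$, $t=-\frac12\log\rho$, and $q=(q',q_m)=(\operatorname{Re}z,\operatorname{Im}z,\frac12\operatorname{Re}w)\in\mathbb R^m$. We use the maximum norm for $q$. Let
$$\theta=dq_m+\operatorname{Im}\partial P=dq_m+\vartheta(q')\cdot dq'.$$
The Levi form of $-\log\rho$ is $dt^2+e^{2t}\mathcal L_P+e^{4t}\theta^2$, where $\mathcal L_P$ is the Levi form of $P$.

By Lemma 2 and Cauchy's estimates, the matrix of the Bergman metric $g$ in the coframe $(dt,e^tdq',e^{2t}\theta)$ is $\operatorname{diag}(1,\mathcal L_P,1)+O(e^{-2t})$. It is holomorphic, with this bound, on a set
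$$\mathcal S=\{p=(t,q)\in\mathbb C^{1+m}:\operatorname{Re}t>T,\ |\operatorname{Im}t|<c,\ |q|<c\}.$$
We shrink $\mathcal S$ finitely many times without comment. The notation $p\to\infty$ means $\operatorname{Re}t\to\infty$ and $q\to0$.

We first make the vertical lines geodesic. For $|\xi|<1$ and small $\sigma$, the covector $(1+\sigma)dt+\xi\cdot dq$ has squared length $(1+\sigma)^2+O(e^{-2t})$. It has length one exactly when $\sigma=H(t,q,\xi)$, where $H=O(e^{-2t})$ is holomorphic. Solve
$$\dot q=-H_\xi,\qquad\dot\xi=H_q,\qquad\dot h=H+\xi\cdot\dot q,\qquad(q,\xi,h)\to(\tilde q,0,0)\ \text{ as }\operatorname{Re}t\to\infty.$$
Contraction along horizontal rays gives a holomorphic solution, real for real data, with $q-\tilde q,\ \xi,\ h=O(e^{-2t})$.

In the variables $(t,\tilde q)$, the form $dh-\xi\cdot dq-H\,dt$ has no $dt$ component, is independent of $t$, and tends to zero. So it vanishes. Thus $\tilde t=t+h$ has unit gradient, and its gradient lines are the curves $\tilde q=\text{const}$. On the level sets of $\tilde t$, the change of variables alters the coframe by a matrix $I+O(e^{-t})$. Dropping the tildes, we have
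$$g=dt^2+\sum_{j,k=1}^m g_{jk}(p)\,\theta^j\theta^k,\qquad(\theta^1,\dots,\theta^m)=(e^tdq',e^{2t}\theta),\qquad dV\asymp e^{-2t}dt\,dq. \tag{4}$$
The $g_{jk}$ are holomorphic on $\mathcal S$ and tend to $\delta_{jk}$ as $p\to\infty$.

Call a family of functions on a compact real set *regular* if it is bounded and holomorphic on the product of $\mathcal S$ with a fixed complex neighbourhood of that set, and converges uniformly there as $p\to\infty$. Solving ordinary differential equations, the implicit function theorem and the Morse lemma preserve regularity whenever their hypotheses hold for the limit.

Introduce the charts
$$\Gamma_p(s,\omega)=(t+s,\ q+e^{-t}E_p\omega),\qquad E_p\omega=(\omega',\ e^{-t}\omega_m-\vartheta(q')\cdot\omega').$$
Then $\det(e^{-t}E_p)=e^{-2nt}$ and
$$e^{2t}\Gamma_p^*\theta=d\omega_m+e^t\big(\vartheta(q'+e^{-t}\omega')-\vartheta(q')\big)\cdot d\omega'.$$
Hence $\Gamma_p^*g$ is regular on every compact set. Its limit $g_\infty$ is the complex hyperbolic metric of $M_{|z|^2}$, with volume $e^{2ns}ds\,d\omega$. The distance $d_\infty$ from the origin satisfies
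$$4e^{-2s}\cosh^2d_\infty=4\omega_m^2+(1+e^{-2s}+\omega'\cdot\omega')^2. \tag{5}$$

The exponential map of $g_\infty$ is a diffeomorphism. Inverting the nearby exponential maps shows that the squared distance $d(p,\Gamma_p(s,\omega))^2$ extends to a regular family on each compact set. By (4) it has the form
$$s^2+S_p(s,\omega),\qquad S_p=O(|\omega|^2).$$
By (5), $S_\infty(s,\cdot)$ is proper, has a nondegenerate minimum at $0$, and has positive radial derivative elsewhere.

### 3.3. The adjoint operator

Define
$$Lu(p)=\int_{B(p,R)}u(\hat t-R,\hat q)\,e^{2n\hat t}\,d\hat t\,d\hat q.$$
In the chart $\Gamma_p$, with $s=R-\sigma$, this becomes
$$Lu(p)=\int_0^{2R}e^{2ns}\int_{S_p(s,\omega)<\sigma(2R-\sigma)}u(t-\sigma,\ q+e^{-t}E_p\omega)\,d\omega\,d\sigma. \tag{6}$$
We apply such operators to functions analytic in $q$, and expand them in the form
$$\operatorname{Op}(k_\gamma)u=\sum_{\gamma\in\mathbb N^m}\int_0^{2R}k_\gamma(p,\sigma)\,e^{-|\gamma|t}\,\frac{\partial_q^\gamma u(t-\sigma,q)}{\gamma!}\,d\sigma. \tag{7}$$
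Call a family $(a_\gamma(p,\sigma))$ *tame* if:

- it is holomorphic in $p\in\mathcal S$ and smooth in $\sigma\in[0,2R]$;
- for each $N$ there is $C$ with $\|a_\gamma\|_{C^N}\le C^{|\gamma|+1}$ for all $\gamma$;
- its term with $\gamma=0$ converges, with all derivatives, as $p\to\infty$.

Write $\hat k(\lambda)=\int k(\sigma)e^{-\lambda\sigma}d\sigma$.

**Lemma 3.** We have $L=\operatorname{Op}\big((\sigma(2R-\sigma))^{m/2}l_\gamma\big)$ with $(l_\gamma)$ tame. The limit $\ell(\sigma)$ of the kernel with $\gamma=0$ satisfies
$$|\hat\ell(\lambda)|\asymp(1+|\lambda|)^{-m/2-1}\qquad(\operatorname{Re}\lambda\ge0). \tag{8}$$

*Proof.* For $\nu\in S^{m-1}$, solve $r\sqrt{S_p(s,r\nu)/r^2}=\mu$. The solution $r=r_p(s,\nu,\mu)$ is regular for $(s,\mu)\in[-R,R]^2$, uniformly in $\nu$. It satisfies $r_p(s,-\nu,-\mu)=-r_p(s,\nu,\mu)$. Polar coordinates in (6) give
$$l_\gamma=\frac{e^{2ns}}{m+|\gamma|}\int_{S^{m-1}}(r_p/\mu)^m\,(r_pE_p\nu)^\gamma\,d\nu,\qquad\mu^2=\sigma(2R-\sigma).$$
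The integral is even in $\mu$, hence holomorphic in $\mu^2$, and it is bounded by $C^{|\gamma|+1}$. This proves tameness.

Next, $e^{\lambda R}\hat\ell(\lambda)$ is the integral of $e^{\lambda s}$ over the $g_\infty$-ball $B$ of radius $R$ about the origin. We have $\Delta e^{\lambda s}=\lambda(\lambda+2n)e^{\lambda s}$. Averaging over the isotropy group gives a radial eigenfunction $\phi$ with $\phi(0)=1$ and the same integral.

If this integral is zero, then $\int_B\Delta\phi=0$, so $\phi'(R)=0$. Green's formula then shows that $\lambda(\lambda+2n)$ is real. For $\operatorname{Re}\lambda\ge0$ this forces $\lambda$ to be real, and then the integral is positive. So $\hat\ell$ has no zeros in the closed right half-plane.

Substitute $\omega'=e^{-s/2}\tilde\omega'$ and $\omega_m=e^{-s}\tilde\omega_m$ in (5). This shows that
$$\ell(R-s)=e^{ns}(R^2-s^2)^{m/2}v(s),$$
where $v$ is even, positive and analytic on $[-R,R]$. Now use the endpoint expansion as $|\lambda|\to\infty$ in $\operatorname{Re}\lambda\ge0$. The endpoint $\sigma=0$ contributes $(c_0+o(1))\lambda^{-m/2-1}$, with $c_0>0$. The other endpoint contributes at most $(c_0e^{-2nR}+o(1))|\lambda|^{-m/2-1}$ in modulus. This proves (8). ∎

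### 3.4. A parametrix

At a small delay $\sigma$, the operator $L$ shifts $q$ by about $e^{-t}\sqrt\sigma$. This is too large for a Cauchy–Kovalevskaya argument. We compose $L$ with an integral over an imaginary part of the complexified sphere. In effect this reduces the shift to $O(e^{-t}\sigma)$.

Near $(s,\omega)=(R,0)$, the sphere $s^2+S_p=R^2$ is a graph $s=R-\varphi^+_p(\omega)$. Near $(-R,0)$ it is a graph $s=-R+\varphi_p^-(\omega)$. The limits of $\varphi_p^\pm$ have nondegenerate minima at $0$. The Morse lemma gives regular local coordinates $\omega_p^\pm(\xi)$, real for real data, with $\omega_p^\pm(0)=0$ and $\varphi_p^\pm(\omega_p^\pm(\xi))=\xi\cdot\xi$. Put $p^+=(t+R,q)$ and
$$\alpha_p^+(\xi)=E_p\,\omega_p^+(\xi),\qquad\alpha_p^-(\eta)=e^{-R}E_{p^+}\,\omega_{p^+}^-(i\eta).$$
The local holomorphic extension of $d^2$ satisfies
$$\begin{aligned}d^2\big(p,\ (t+R-\xi\cdot\xi,\ q+e^{-t}\alpha_p^+(\xi))\big)&=R^2,\\ d^2\big(p^+,\ (t-\eta\cdot\eta,\ q+e^{-t}\alpha_p^-(\eta))\big)&=R^2.\end{aligned} \tag{9}$$

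Fix a small $c_1>0$ and a smooth cutoff $\chi$ on $[0,\infty)$, equal to $1$ on $[0,c_1]$ and supported in $[0,2c_1]$. Define
$$Qv(p)=\int_{\mathbb R^m}\chi(\eta\cdot\eta)\,e^{-\Lambda\eta\cdot\eta}\,v\big(t-\eta\cdot\eta,\ q+e^{-t}\alpha_p^-(\eta)\big)\,d\eta.$$
Polar coordinates and parity give $Q=\operatorname{Op}(\chi(\sigma)\sigma^{m/2-1}b_\gamma)$ with $(b_\gamma)$ tame. Its kernel with $\gamma=0$ is $\kappa(\sigma)=c\,\chi(\sigma)\sigma^{m/2-1}e^{-\Lambda\sigma}$. Since
$$\hat\kappa(\lambda)=c'(\lambda+\Lambda)^{-m/2}\big(1+O(|\lambda+\Lambda|^{-1})\big),$$
we can fix $\Lambda$ so large that
$$|\hat\kappa(\lambda)|\asymp(1+|\lambda|)^{-m/2}\qquad(\operatorname{Re}\lambda\ge0). \tag{10}$$
Write $L=L_1+L_2$ by inserting $\chi(\sigma)$ and $1-\chi(\sigma)$ in (6).

**Lemma 4.** We have $L_1Q=\operatorname{Op}(\sigma^{m+|\gamma|}c_\gamma)$ with $(c_\gamma)$ tame. The kernel with $\gamma=0$ tends to $(\chi\ell)*\kappa$.

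*Proof.* The integration region of $L_1$ is $\sigma>\xi\cdot\xi$. Write $\sigma=y\cdot y+\xi\cdot\xi$ with $y\in\mathbb R^2$, so that $d\sigma$ is replaced by $\pi^{-1}dy$. With $Z=(y,\xi,\eta)\in\mathbb R^{2m+2}$, we get
$$L_1Qv(p)=\int\chi(y\cdot y+\xi\cdot\xi)\,\chi(\eta\cdot\eta)\,A_p(Z)\,v\big(t-Z\cdot Z,\ q+e^{-t}\alpha_p(Z)\big)\,dZ.$$
Here
$$\alpha_p(Z)=\alpha_p^+(\xi)+e^{y\cdot y+\xi\cdot\xi}\,\alpha_{p'}^-(\eta),\qquad p'=(t-y\cdot y-\xi\cdot\xi,\ q+e^{-t}\alpha_p^+(\xi)),$$
and $A_p$ collects the exponential factors and the Jacobian of $\omega_p^+$. Both $A_p$ and $\alpha_p$ are regular on a complex ball about $0$ that does not depend on $c_1$ or $\Lambda$. We take $c_1<R/2$ so small that this ball has Euclidean radius greater than $2\sqrt{c_1}$.

From now on $\sigma$ denotes the total delay $Z\cdot Z$. The kernels of $L_1Q$ are
$$k_\gamma(p,\sigma)=\tfrac12\sigma^m\int_{S^{2m+1}}(\tilde\chi A_p\alpha_p^\gamma)(\sqrt\sigma\,\nu)\,d\nu,$$
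where $\tilde\chi$ is the product of the two cutoffs. By parity, $\sigma^{-m}k_\gamma$ extends holomorphically to $|\sigma|<c_1$, with bound $C^{|\gamma|+1}$.

It suffices to show that this function vanishes to order $|\gamma|$ at $0$. The Schwarz lemma then gives the tame bounds near $0$, and away from $0$ they follow by differentiating the integral. By analytic continuation in $p$, we may check the order of vanishing at each fixed real $p$. No uniformity is needed.

Let $\alpha_1,\dots,\alpha_m$ be the components of $\alpha_p$, and put $\alpha_0=y_1+iy_2$. Their differentials at $0$ are independent, since $E_p$ and $d\omega_p^+(0)$ are invertible. We claim that
$$Z\cdot Z=0\quad\text{on the complex germ }\{\alpha_0=\dots=\alpha_m=0\}. \tag{11}$$
On this germ $y\cdot y=0$. By (9), the point $X=(p')^+$ has squared distance $R^2$ from both $(t,q)$ and $(t-Z\cdot Z,q)$. The derivative of $d^2((\cdot,q),X)$ is close to $-2R$, so this function is injective near $t$. This proves (11).

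It follows that $Z\cdot Z=\sum_{j=0}^m\alpha_j\alpha_j^*$ for holomorphic germs $\alpha_j^*$ vanishing at $0$. Since $Z\cdot Z$ is nondegenerate, the $2m+2$ functions $\alpha_j,\alpha_j^*$ are holomorphic coordinates. The fields $W_j=\partial/\partial\alpha_j^*$ satisfy $W_j(Z\cdot Z)=\alpha_j$ and $W_j\alpha_k=0$. Hence
$$\alpha_p^\gamma\,e^{-\lambda Z\cdot Z}=(-\lambda)^{-|\gamma|}\,W_1^{\gamma_1}\cdots W_m^{\gamma_m}e^{-\lambda Z\cdot Z}.$$
Regard the $W_j$ as complex vector fields on real $Z$-space. Localize near $0$, with an exponentially small error, and integrate by parts. This gives
$$\int k_\gamma(p,\sigma)e^{-\lambda\sigma}d\sigma=\int\tilde\chi A_p\alpha_p^\gamma e^{-\lambda Z\cdot Z}dZ=O(\lambda^{-m-1-|\gamma|})\qquad(\lambda\to+\infty).$$
By Watson's lemma, $k_\gamma=O(\sigma^{m+|\gamma|})$, as required. The last assertion of the lemma follows by applying $L_1Q$ to functions of $t$ alone. ∎

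### 3.5. Solving the adjoint equation

Let $I=\{q\in\mathbb R^m:|q|<5\delta\}$ and $\varepsilon=e^{-t_0/2}$.

**Proposition 5.** There is $\delta>0$ such that the following holds for all large $t_0$. Given $\psi\in C_c^\infty(t_0,\infty)$ and an entire function $h$ on $\mathbb C^m$, there is $u$ on $\mathbb R\times I$, vanishing for $t<t_0$, such that $Lu=\psi(t)h(q)$ almost everywhere on $\{t>t_0,\ |q|<4\delta\}$ and
$$\|u(\cdot,q_0)\|_{L^2(\mathbb R)}\le C_\psi\sup_{q\in\mathbb C^m,\ |q-q_0|\le2\varepsilon}|h(q)|\qquad(q_0\in I). \tag{12}$$

*Proof.* Throughout, $o(1)$ refers to $t_0\to\infty$ and $\delta\to0$.

**Spaces.** Consider $v\in C^\infty(I;L^2_{\rm loc}(\mathbb R))$ vanishing for $t<t_0$. At $q_0\in I$, form the Taylor series
$$v(t,q_0+\varepsilon^{-1}e^{-t}\zeta)=\sum_\beta V_\beta(t)\zeta^\beta,$$
and put
$$\|v\|_{X^k}=\sum_\beta\|(1+|\beta|+\partial_t)^kV_\beta\|_{L^2},\qquad\|v\|_{Y_r^s}=\sum_\beta r^{|\beta|}\|V_\beta\|_{H^s}.$$
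The suprema over $q_0\in I$ define Banach spaces $X^k$ and $Y_r^s$. Their elements are analytic in $q$ on bounded $t$-intervals. We have $X^0=Y_1^0$, and $Y_r^k\subset X^k$ for $r>1$. **Every estimate below holds at each $q_0$ separately**, with uniform constants.

The operator (7) sends $V_\beta\zeta^\beta$ to
$$\sum_{\gamma\le\beta}\binom\beta\gamma\varepsilon^{|\gamma|}\zeta^{\beta-\gamma}\int k_\gamma\,e^{-|\beta|\sigma}V_\beta(t-\sigma)\,d\sigma. \tag{13}$$
For $t\ge t_0-1$ and $\max|\zeta_j|\le2$, we have $q-q_0=O(\varepsilon)$. So tame coefficients keep their bounds as functions of $(t,\zeta,\sigma)$. The coefficient with $\gamma=0$ differs from its limit by $o(1)$ in each $C^N$ norm. We may cut the coefficients off smoothly in $t_0-1<t<t_0$ without changing the operators.

**The limit operator.** Let $T_0$ be convolution in $t$ with $\ell*\kappa$. It acts on $V_\beta$ by the Fourier multiplier $(\hat\ell\hat\kappa)(|\beta|+i\tau)$. By (8) and (10), the function $(1+\lambda)^{m+1}\hat\ell(\lambda)\hat\kappa(\lambda)$ and its reciprocal are bounded and holomorphic in the right half-plane. By the Paley–Wiener theorem, $T_0:X^0\to X^{m+1}$ is an isomorphism, with bounds independent of $t_0$ and $\delta$. We claim that
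$$\|LQ-T_0\|_{X^0\to X^{m+1}}=o(1). \tag{14}$$

**Short delays.** Put $j=|\gamma|$, $N=1+|\beta|$ and $\mathcal K=\sigma^{m+j}e^{-|\beta|\sigma}c_\gamma$. Let $U=\int\mathcal K\,V_\beta(t-\sigma)\,d\sigma$.

For $0\le k\le m+1$, the derivative $\partial_t^kU$ has kernel $(\partial_t+\partial_\sigma)^k\mathcal K$. A boundary term occurs only for $j=0$ and $k=m+1$, and it equals $m!\,c_\gamma|_{\sigma=0}V_\beta$. The kernel is bounded by
$$C^{j+1}\sum_{l\le\min(k,m+j)}N^{k-l}\sigma^{m+j-l}e^{-N\sigma}.$$
Young's inequality gives, uniformly for $\max|\zeta_i|\le2$,
$$N^{m+1-k}\|\partial_t^kU\|_{L^2}\le C^{j+1}j!\,N^{-j}\|V_\beta\|_{L^2}.$$
Now use $\binom\beta\gamma\le N^j/j!$ and Cauchy's estimates in $\zeta$. The corresponding term of (13) has $X^{m+1}$ norm at most $C(C\varepsilon)^j\|V_\beta\|_{L^2}$.

The terms with $\gamma\ne0$ therefore sum to an operator of norm $O(\varepsilon)$. For $\gamma=0$, apply the same estimate to the coefficient minus its limit. By Lemma 4, $L_1Q$ differs from convolution with $(\chi\ell)*\kappa$ by $o(1)$ as a map $X^0\to X^{m+1}$.

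**Longer delays.** Let $w\in L^1$ be supported in $[\sigma_0,2R]$, with $|\hat w(i\tau)|\le C(1+|\tau|)^{-a}$. Then
$$V\mapsto\int w(\sigma)A(t,\sigma)V(t-\sigma)\,d\sigma$$
maps $H^s$ to $H^{s+a}$, with norm at most $C\|A\|_{C^J}$ for some $J=J(s,a)$. To see this, extend $A$ periodically in $\sigma$ and expand it in a Fourier series. Each term is a convolution followed by a smooth multiplication, and the norms are summable.

Let $(a_\gamma)$ be tame, and let $a_\infty$ be the limit of its term with $\gamma=0$. Suppose $r'<r''<2$ and $r''e^{-\sigma_0}<r$. Apply (13) to $\operatorname{Op}(wa_\gamma)$ minus convolution with $wa_\infty$. For $\max|\zeta_i|\le r''$ and $\sigma\ge\sigma_0$, the resulting amplitude $A$ has $C^J$ norm at most
$$C(1+|\beta|)^Je^{-|\beta|\sigma_0}\Big(o(1)(r'')^{|\beta|}+(r''+C\varepsilon)^{|\beta|}-(r'')^{|\beta|}\Big).$$
This is $o(1)r^{|\beta|}$, uniformly in $\beta$. By Cauchy's estimates in $\zeta$, the difference has norm $o(1)$ from $Y_r^s$ to $Y_{r'}^{s+a}$. The convolution itself is uniformly bounded between these spaces, by the same argument.

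Choose $r_1<1<r_2<\min(2,r_1e^{c_1})$. Apply this result to
$$Q:Y_1^0\to Y_{r_1}^{m/2}\qquad(\sigma_0=0,\ a=m/2),$$
$$L_2:Y_{r_1}^{m/2}\to Y_{r_2}^{m+1}\subset X^{m+1}\qquad(\sigma_0=c_1,\ a=m/2+1).$$
Thus $L_2Q$ differs from convolution with $((1-\chi)\ell)*\kappa$ by $o(1)$. This proves (14).

**Conclusion.** A Neumann series solves $LQv=\psi h$, with $\|v\|_{X^0}\le C\|\psi h\|_{X^{m+1}}$ at each $q_0$. Since $\varepsilon^{-1}e^{-t}=\varepsilon e^{-(t-t_0)}$, Cauchy's estimates bound the last norm by the right side of (12). Put $u=Qv$.

All shifts in the integral formulas are $O(\varepsilon)$ in the variable $\zeta$, so they lie within the radii of convergence. Hence, for $|q|<4\delta$ and large $t_0$, the series agree with the integrals defining $L$, $Q$ and $L_1Q$. ∎

### 3.6. Vanishing near a boundary point

Fix $\delta$ as in Proposition 5, and take $t_0$ large. Then $q$ varies by less than $\delta$ on each ball used below. Let $u$ be given by the proposition, and put $u_1=u1_{\{|q|<3\delta\}}$.

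By (4), $V(B(p,R))\le Ce^{-(2n+2)t}$. Together with (12), this justifies Fubini's theorem in
$$\int_MF\,Lu_1\,dV=\int u_1(t-R,q)\,e^{2nt}\Big(\int_{B(p,R)}F\,dV\Big)dt\,dq=0.$$
We have $Lu_1=\psi h$ where $|q|\le2\delta$. Elsewhere, $Lu_1$ involves only values of $u$ with $\delta<|q|<3\delta$. The same volume bound gives
$$\Big|\int_{|q|\le2\delta}F\,\psi h\,dV\Big|\le C\sup_{\delta\le|q_0|\le3\delta}\|u(\cdot,q_0)\|_{L^2}. \tag{15}$$

Let $\varphi$ be continuous and supported in $|q|<\delta/2$. Take
$$h_N(q)=(N/\pi)^{m/2}\int e^{-N(q-a)\cdot(q-a)}\varphi(a)\,da.$$
Then $h_N\to\varphi$ uniformly on $\mathbb R^m$. If $\varepsilon$ is small compared with $\delta$, then $h_N\to0$ uniformly on the complex $2\varepsilon$-neighbourhood of the real set $\{\delta\le|q_0|\le3\delta\}$.

By (12) and (15), $\int F\psi(t)\varphi(q)\,dV=0$. Hence $F=0$ on $\{t>t_0,\ |q|<\delta/2\}$. This set contains a Bergman ball of radius $R+1$.

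### 3.7. Propagation

We use the following case of [MST, Theorem 1.3].

> Let $\Phi(X,Y)$ and $a(X,Y)$ be real-analytic on a product of open subsets of $\mathbb R^{2n}$. Assume that $a$, $d_X\Phi$ and $d_Y\Phi$ vanish nowhere, and that $(X,Y,\lambda)\mapsto(X,\lambda d_X\Phi)$ is an injective immersion on $\{\Phi=0,\ \lambda\ne0\}$. Let $\Phi(X_0,Y_0)=0$. Suppose that a compactly supported distribution $h$ vanishes near $Y_0$ on one side of $\{\Phi(X_0,\cdot)=0\}$, and that $\int\delta_0(\Phi)\,a\,h\,dY=0$ for $X$ near $X_0$. Then $h=0$ near $Y_0$.

Here $\delta_0$ is the Dirac distribution.

The set $\mathcal Z=\{x:F=0\text{ a.e. on }B(x,R+1)\}$ is closed and nonempty. To show that it is open, it suffices to show that the compact set $\overline{B(x,R+1)}$ misses $\operatorname{supp}F$ for each $x\in\mathcal Z$.

Suppose that $y$ lies in both sets. Then $d(x,y)=R+1$. Let $x'$ be the point at distance $1$ from $x$ on a minimizing geodesic to $y$. Minimizing curves have no corners, so
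$$\overline{B(x',R)}\cap\operatorname{supp}F=\{y\}.$$
The geodesic from $y$ minimizes beyond $x'$, so $x'$ is not in the cut locus of $y$. Hence $\Phi=d-R$ is real-analytic near $(x',y)$. The injective immersion condition holds locally, because $(X,\lambda d_X\Phi)$ smoothly determines $\lambda$ and $Y=\exp_X(-R\nabla_Xd)$.

Let $h$ be $F$ times a cutoff with small support that equals $1$ near $y$. Then $\int_{B(X,R)}h\,dV=0$ for $X$ near $x'$. Differentiate in $X$ in a constant direction in which the derivative $a$ of $d(X,Y)$ is nonzero near $(x',y)$. The quoted theorem gives $F=0$ near $y$, a contradiction.

Since $M$ is connected, $\mathcal Z=M$. This proves Theorem C. ∎

## 4. Proof of Theorem A

By Proposition 1 and Theorem C, it suffices to prove the following: every boundary sequence has a subsequence with a model $M_P$, where $P$ is plurisubharmonic and somewhere strictly so. In case 3 this is [MZ, §3], with $P=|z|^2$. In the other cases the scalings are classical, and we verify the properties we need.

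We use the Donnelly–Fefferman estimate (see [Be]). Let $D$ be pseudoconvex, and let $\psi$ be smooth and strictly plurisubharmonic with $|\partial\psi|^2_{i\partial\bar\partial\psi}\le C_0$. Then, for $v\in L^2(D)$,
$$\operatorname{dist}(v,A^2(D))^2\le C(C_0)\int_D|\bar\partial v|^2_{i\partial\bar\partial\psi}\,dV. \tag{16}$$

If compact subsets of $M$ eventually lie in $\Omega_j$, then $\limsup K_{\Omega_j}(b,b)\le K_M(b,b)$, by Montel's theorem and Fatou's lemma. Convergence on the diagonal implies (M1), by normal families and polarization. So only the lower bound on the diagonal needs proof.

### 4.1. Convex domains

**Lemma 6.** Let $\Omega$ be bounded and convex. Suppose that complex affine images $\Omega_j=G_j^{-1}\Omega$ converge, in the local Hausdorff sense, to an unbounded convex domain $M$ containing no complex line. Then $M$ is a model along $G_j(o)$, for any $o\in M$.

*Proof.* Assume $o=0$. There is a basis $\ell_1,\dots,\ell_n$ of complex linear forms with $\operatorname{Re}\ell_k<1$ on $M$. So $M$ is biholomorphic to a bounded domain, which gives (M3). Its Carathéodory metric is complete by convexity, and is dominated by a multiple of its Bergman metric.

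The polar sets of $\Omega_j$ converge to that of $M$. Hence there are forms $\ell_{jk}\to\ell_k$ with $\operatorname{Re}\ell_{jk}<1$ on $\Omega_j$. The functions $\psi_j=-\sum_k\log(1-\operatorname{Re}\ell_{jk})$ satisfy the hypothesis of (16) with $C_0=n$. Their Levi forms at $x$ are at least $c(1+|x|)^{-2}$ times the Euclidean metric.

Let $h\in A^2(M)$, $0<r<1$ and $h_r(x)=h(rx)$. Let $\chi_N$ be a standard cutoff, equal to $1$ for $|x|\le N$ and to $0$ for $|x|\ge2N$. Since $\overline M\subset r^{-1}M$, the function $\chi_Nh_r$ is defined on $\Omega_j$ for large $j$. By (16) it lies within $C\|h_r\|_{L^2(r^{-1}M\cap\{|x|>N\})}$ of $A^2(\Omega_j)$.

The correction is holomorphic for $|x|<N$, so it is also pointwise small at a given $b\in M$. Letting $j\to\infty$, then $N\to\infty$, then $r\to1$ gives the lower bound, and hence (M1).

Finally, suppose that a subsequence of $G_j(o)$ stayed in a compact subset of $\Omega$. Convergence of the metrics at $o$ would bound $(G_j')^{-1}$, and $M$ would be bounded. So $G_j(o)\to\partial\Omega$. ∎

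Now let $\Omega$ be convex of finite type, and let $a_j\to\partial\Omega$. Use unitary coordinates centred at the boundary point nearest to $a_j$. Then $a_j=(0,i\delta_j)$, and locally $\Omega=\{\operatorname{Im}w>\varphi_j(z,\operatorname{Re}w)\}$. The functions $\varphi_j\ge0$ are convex, vanish at $0$, and are uniformly smooth.

The order of contact of complex lines with $\partial\Omega$ is at most some integer $N$. By compactness of the boundary, the balanced convex set
$$\{z:\varphi_j(e^{i\theta}z,0)\le\delta_j\text{ for all }\theta\}$$
has diameter $O(\delta_j^{1/N})$. Choose complex linear maps $A_j$ so that its preimage contains the unit ball and lies in a fixed ball.

By Taylor's formula, $\delta_j^{-1}\varphi_j(A_jz,\delta_jx)=P_j(z)+o(1)$ locally uniformly, with $\deg P_j\le N$. The $P_j$ are bounded on the unit ball. A subsequence converges to a convex polynomial $P\ge0$ with $P(0)=0$ that vanishes on no complex line through $0$. Thus $M_P$ contains no complex line. By Lemma 6, it is a model along $a_j$.

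The zero set $W$ of the convex polynomial $P$ is a real subspace with $W\cap iW=0$. The function $P$ is invariant under $W$ and proper on $W^\perp$. So its gradient image contains an open subset of $W^\perp$. By Sard's theorem, at some point the real Hessian of $P$ has kernel exactly $W$. At that point
$$\mathcal L_P(v)=\tfrac14\big(\nabla^2P(v,v)+\nabla^2P(iv,iv)\big)>0\qquad(v\ne0).$$
This proves case 1.

### 4.2. Finite type in $\mathbb C^2$

We may assume that $a_j$ converges to a boundary point of type $N$. Choose a defining function $r$ and linear coordinates with $r_w\ne0$ there. We use three known facts.

**Scaling** ([Ca, §1]; see also [Fi, §4]). Along a subsequence there are $\delta_j\to0$ and maps $G_j(z,w)=(z_j+\tau_jz,\ d_jw+\pi_j(z))$, with $\pi_j$ holomorphic polynomials, such that
$$\delta_j^{-1}r\circ G_j\to P(z)-\operatorname{Im}w\quad\text{in }C^\infty_{\rm loc}(\mathbb C^2),$$
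and $G_j^{-1}(a_j)$ converges in $M_P$. Here $P\neq0$ is a subharmonic polynomial of degree at most $N$ without harmonic terms. In particular, $\Delta P>0$ somewhere.

**Catlin's estimate** [Ca, Theorem 1]. Put $\mathsf L=\partial_z-(r_z/r_w)\partial_w$ and
$$C_l=\max_{a+b=l,\ a,b\ge1}\big|\mathsf L^{a-1}\bar{\mathsf L}^{b-1}\partial\bar\partial r(\mathsf L,\bar{\mathsf L})\big|.$$
Near the boundary point, the Bergman length of a vector $X$ is comparable to
$$\frac{|\partial r(X)|}{|r|}+|dz(X)|\sum_{l=2}^N\Big(\frac{C_l}{|r|}\Big)^{1/l}. \tag{17}$$

**Donnelly's estimate** [Do]. The Bergman length of $\partial\log K_\Omega(x,x)$ is bounded on $\Omega$.

The expression (17) is invariant under $G_j$ and under constant multiples of $r$. So, on each compact subset of $M_P$, the Bergman metrics of $\Omega_j=G_j^{-1}\Omega$ are eventually comparable to (17) for $r=-\rho$. The constants do not depend on the compact set.

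This limiting metric is complete. Along a path of finite length, the first term bounds $\log\rho$. Since $C_{\deg P}$ is a positive constant, $z$ then has finite variation. The first term now bounds $w$.

We can therefore choose compactly supported cutoffs $\chi$ on $M_P$ that equal $1$ on a given compact set and have arbitrarily small gradient in this metric. The Jacobians of $G_j$ are constant, so Donnelly's estimate holds uniformly on $\Omega_j$. Apply (16) with $\psi=\log K_{\Omega_j}$ to $\chi h$, where $h\in A^2(M_P)$. This gives the lower bound for the kernels, and hence (M1).

The functions $\log K_{\Omega_j}(x,x)$ are locally uniformly Lipschitz, and $K_{M_P}\not\equiv0$ by Lemma 2. So $K_{M_P}$ is positive on the diagonal. The Bergman metrics therefore converge, and the limit is complete.

It remains to check (M3). The mean value inequality on discs of radius $(1+|z|)^{-N}$ gives $|h|\le C(1+|z|)^Ne^{\tau P}$ for $h\in\mathcal F_\tau$. By (3),
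$$\dim\mathcal F_\tau=\int K_\tau(z,z)e^{-2\tau P}\longrightarrow\infty.$$
So for large $\tau$ there is an entire $h_\tau\ne0$ with $z^{N+1}h_\tau\in\mathcal F_\tau$. The functions $e^{i\tau w}h_\tau$ and $ze^{i\tau w}h_\tau$ are bounded on $M_P$. For two rationally independent values of $\tau$, they separate points off the zeros of the $h_\tau$. This completes the proof of Theorem A. ∎

## 5. Proof of Theorem B

### 5.1. Null functions for every radius

For products of half-planes and small $R$, Ma and Zhang used the functions $(\operatorname{Im}z_1/\operatorname{Im}z_2)^{it}$. We use all unitary characters of the Iwasawa group and a topological argument.

**Proposition 7.** Let $M$ be a symmetric Siegel domain of rank $r\ge2$, possibly reducible. For every $R>0$ there is a bounded, smooth, real $F\ne0$ on $M$ with $\mathcal A_RF=0$.

*Proof.* An Iwasawa group $NA$ acts simply transitively on $M$ by affine isometries. Write points as $\mathsf n e^Ho$, with $\mathsf n\in N$ and $H\in\mathfrak a\cong\mathbb R^r$, so that $d(o,e^Ho)=|H|$. The functions $e^{i\xi\cdot H}$ are characters of $NA$, and affine maps have constant Jacobian. So it suffices to find a real zero of
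$$J(\xi)=\int_{B(o,R)}e^{i\xi\cdot H}\,dV$$
and to take $F=\cos(\xi\cdot H)$.

The totally geodesic flats $\mathsf nAo$ are orthogonal to the $N$-orbits and have complementary dimension. So the proper function $d(o,\cdot)^2$ on $Ne^Ho$ has only the critical point $e^Ho$. This minimum is nondegenerate, because the normal exponential map of the orbit is a diffeomorphism. By the Morse lemma with parameters, the push-forward of $1_{B(o,R)}dV$ to $\mathfrak a$ is
$$(R^2-|H|^2)_+^{k/2}\,W(H)\,dH,\qquad k=\dim N,$$
where $W$ is smooth and positive on $|H|\le R$.

We claim that $W(R\nu)\ne W(-R\nu)$ for some unit vector $\nu$. Let $e^{\mu(H)}$ be the real Jacobian of $e^H$, and put $\varrho(H)=\frac12\operatorname{tr}(\operatorname{ad}H|_{\mathfrak n})$. In terms of a left Haar measure $d\mathsf h$, we have $dV=e^{\mu(H)}d\mathsf h$. Group inversion preserves the ball and the measure $e^{\varrho(H)}d\mathsf h$, and it sends $H$ to $-H$. Hence $e^{\varrho-\mu}W$ is even.

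The group $A$ contains the dilations $(z,w)\mapsto(e^{s/2}z,e^sw)$ of $M\subset\mathbb C^{n_2}\times\mathbb C^{n_1}$. On their generator, $\mu=2n_1+n_2$ and $\varrho=(n_1+n_2)/2$. Thus $\mu\ne\varrho$, which proves the claim.

Integrate first over the hyperplanes orthogonal to $\nu$, and then use the one-dimensional endpoint expansion. Uniformly for unit vectors $\nu$, this gives
$$J(\lambda\nu)=c\lambda^{-a}\Big(W(R\nu)e^{i\phi}+W(-R\nu)e^{-i\phi}+O(1/\lambda)\Big),$$
where $c>0$, $a=(k+r+1)/2$ and $\phi=\lambda R-\pi a/2$. The leading term in parentheses has real and imaginary parts
$$\big(W(R\nu)+W(-R\nu)\big)\cos\phi,\qquad\big(W(R\nu)-W(-R\nu)\big)\sin\phi.$$

Since $r\ge2$, a vector as in the claim can be joined to its negative by a path on the unit sphere. Let $\nu$ run along this path, and let $\phi$ run over $2\pi l+[\pi/4,3\pi/4]$, with $l$ a large integer. On this rectangle, $\operatorname{Re}J$ has opposite signs on one pair of opposite sides, and $\operatorname{Im}J$ has opposite signs on the other pair. The Poincaré–Miranda theorem gives a zero of $J$. ∎

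### 5.2. Models of higher rank

By Propositions 1(d) and 7, it suffices to find, in each case, a model that is a symmetric Siegel domain of rank at least two.

**Case 1.** The inverse Cayley transform $\mathcal C:M\to\Omega$ from the Siegel realization [KW] extends biholomorphically near $0\in\partial M$. Take $\Omega_j=M$ and $G_j(z,w)=\mathcal C(j^{-1/2}z,j^{-1}w)$. Conditions (M1)–(M3) are immediate.

In the other two cases we use Lemma 6. By a diagonal argument, an affine limit of an affine limit of $\Omega$ is again an affine limit of $\Omega$. Let $\mathbb H$ be the upper half-plane.

**Case 2.** For convex domains, finite type is equivalent to finite line type [Mc]. So in suitable affine coordinates $\Omega\subset\{\operatorname{Im}w>0\}$, and near $0$ it is given by $\operatorname{Im}w>\varphi(z,\operatorname{Re}w)$. Here $\varphi\ge0$, and $\varphi(\cdot,0)$ vanishes to infinite order at $0$. Put $\varphi^*(r)=\max_{|z|\le r}\varphi(z,0)$.

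If $\varphi^*(r_0)=0$ for some small $r_0>0$, take $r_j=r_0$ and $\delta_j=1/j$. Otherwise, infinite order vanishing gives $r_j\to0$ with $\varphi^*(2r_j)\ge j^2\varphi^*(r_j)$, and we take $\delta_j=j\varphi^*(r_j)\to0$. In both cases
$$\varphi_j(z,x)=\delta_j^{-1}\varphi(r_jz,\delta_jx)\to0$$
locally uniformly on $\mathbb D\times\mathbb R$. This uses $\nabla\varphi=0$ at the zeros of $\varphi$.

A subsequence of the rescaled domains therefore converges to a convex domain $M_1$ with
$$\mathbb D\times\mathbb H\subset M_1\subset D\times\mathbb H,$$
where $D$ is the projection of $M_1$ to the $z$-plane. Moreover $D\ne\mathbb C$. In the first case $D$ is bounded. In the second, there are points $|z_j|\le2$ with $\varphi_j(z_j,0)\ge j$, and their limit points lie outside $D$.

By convexity, $M_1+(\{0\}\times\mathbb H)\subset M_1$. Contracting the variable $w$ gives the limit $D\times\mathbb H$. Dilating $D$ at a boundary point with a unique tangent line then gives $\mathbb H\times\mathbb H$.

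**Case 3.** Dilating $w$ at $0$ gives the limit $\mathbb B^{n-1}\times\mathbb H$. Parabolic dilation of the ball at a boundary point then gives the product of its Siegel realization with $\mathbb H$, which has rank two. ∎
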